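\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newenvironment{pfofclaim}{\noindent\textsc{Proof of the Claim:}}{\hfill$\Diamond$\medskip}

\begin{document}
\title[Half-integral packing of directed odd cycles]{A short proof of the half-integral Erd\H{o}s-P\'osa theorem for directed odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawarabayashi, Kreutzer, Kwon, and Xie proved that if a directed graph has no $k$ directed odd cycles using each vertex at most twice, then its directed odd cycles can be met by a number of vertices that depends only on $k$. Their proof rests on the directed grid theorem. We give a short proof whose only outside ingredients are classical theorems of Menger, Ramsey, Erd\H{o}s and Szekeres, and Mader. It finds the cycles or the vertices in time $g(k)\abs{V(G)}^3$.
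\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Erd\H{o}s and P\'osa~\cite{EP}, an undirected graph without $k$ vertex-disjoint cycles can be made acyclic by deleting $\mathcal{O}(k\log k)$ vertices. An example of Lov\'asz and Schrijver (see~\cite{Thomassen}) rules out any such bound for odd cycles. Reed showed that a bound does exist if the cycles may overlap slightly. Call a family of subgraphs a \emph{half-integral packing} if no vertex lies in three of its members.

\begin{theorem}[Reed~\cite{Reed}]
In an undirected graph with no half-integral packing of $k$ odd cycles, all odd cycles can be met by a number of vertices that depends only on $k$.
\end{theorem}

The directed version of the Erd\H{o}s-P\'osa theorem is due to Reed, Robertson, Seymour, and Thomas~\cite{RRST}. Masa\v{r}\'ik et al.~\cite{MMPRS} gave a polynomial bound for half-integral packings of directed cycles, and Gorsky et al.~\cite{GKKW} treated quarter-integral packings of directed even cycles. Kawarabayashi, Kreutzer, Kwon, and Xie~\cite{KKKX} extended Reed's theorem to directed graphs. We give a new proof of their result, in the following form. A \emph{hitting set} is a set of vertices that meets every directed odd cycle.

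\begin{theorem}\label{thm:main}
There are functions $f$ and $g$ such that, for every positive integer $k$, every directed graph $G$ has a half-integral packing of $k$ directed odd cycles or a hitting set of size at most $f(k)$. One of the two can be found in time $g(k)\abs{V(G)}^3$.
\end{theorem}

Only the running time is stronger than in~\cite{KKKX}, where the degree of the polynomial grows with $k$. Our function $f$ is of tower type; see Section~\ref{sec:discussion}.

The proof in~\cite{KKKX} applies a refined form of the directed grid theorem~\cite{KK} to obtain a cylindrical wall attached to a minimum hitting set. It then routes the odd cycles through this wall by a case analysis. The proof below uses neither walls nor directed tree-width.

\medskip
Here is an outline. A \emph{bramble} is a family of strongly connected subgraphs, every two of which share a vertex. It is \emph{half-integral} if it is a half-integral packing, and \emph{rooted in $S$} if each member meets the set $S$. A set $S$ of vertices is \emph{well-linked} if for all disjoint $A,B\subseteq S$ with $\abs{A}=\abs{B}$ there are $\abs{A}$ vertex-disjoint paths from $A$ to $B$. In Section~\ref{sec:bramble} we prove the following substitute for the grid theorem.

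\begin{lemma}\label{lem:bramble}
For every integer $t\ge 2$ there is an integer $s(t)$ such that every directed graph with a well-linked set $S$ of size $s(t)$ has a half-integral bramble with $t$ members rooted in $S$.
\end{lemma}

We call a well-linked set \emph{parity-linked} if its subsets can also be linked in the bipartite double cover of the graph; the precise definition is in Section~\ref{sec:prelim}. In Section~\ref{sec:odd}, two applications of Menger's theorem turn a bramble into odd cycles.

\begin{lemma}\label{lem:odd}
If a directed graph has a half-integral bramble with $15k$ members rooted in a parity-linked set, then it has a half-integral packing of $k$ directed odd cycles.
\end{lemma}

In Section~\ref{sec:main} we take any large hitting set and test whether a subset of size $s(15k)$ is parity-linked. If it is, the two lemmas apply. If not, we obtain a small separator, which either shrinks the hitting set or allows induction on $k$.

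\medskip
Several ideas come from earlier work. The double cover, and the plan of finding parity-changing paths that avoid most of a bipartite structure and then rerouting them by Menger's theorem, are from~\cite{KKKX}. Matching a linkage with a return linkage by the theorems of Ramsey and Erd\H{o}s-Szekeres is from~\cite{RRST}, as is the link between minimum hitting sets and well-linked sets. The dichotomy between dense and sparse intersection graphs is due to Reed and Wood~\cite{RW}. It was carried over to directed graphs by Masa\v{r}\'ik et al.~\cite{MPRS} and by Campos, Lopes, Nogueira, and Sau~\cite{CLNS}. The latter paper is the closest to Lemma~\ref{lem:bramble}: by a longer argument, it finds a half-integral bramble under a polynomial bound on the directed tree-width. Brambles were built from randomly sampled paths in~\cite{GM,HKPS}, and half-integral brambles were used for routing in~\cite{EMW,CCLS}. The algorithm is a form of iterative compression~\cite{RSV}.

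\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Walks, paths, and cycles in a directed graph are directed, and ``disjoint'' means vertex-disjoint. As in~\cite{KKKX}, packings and brambles are indexed families, and members are counted by their indices. (To obtain $k$ different cycles, apply Theorem~\ref{thm:main} with $2k$.) A \emph{linkage from $A$ to $B$}, where $\abs{A}=\abs{B}$, is a set of $\abs{A}$ disjoint paths, each starting in $A$ and ending in $B$.

\subsection{Classical theorems}
We use the following four results; see also~\cite{Diestel}.

\begin{theorem}[Menger~\cite{Menger}]
For vertex sets $A,B$ of a directed graph and a positive integer $r$, either there are $r$ disjoint paths from $A$ to $B$, or some set of fewer than $r$ vertices meets every path from $A$ to $B$.
\end{theorem}

\begin{theorem}[Ramsey~\cite{Ramsey}]
For all $q,c,u$ there is $s$ such that, whenever the $q$-subsets of an $s$-set are coloured with $c$ colours, some $u$-subset has all its $q$-subsets of one colour.
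\end{theorem}

\begin{theorem}[Erd\H{o}s and Szekeres~\cite{ES}]
Every sequence of $p^2$ distinct numbers has a monotone subsequence of length $p$.
\end{theorem}

\begin{theorem}[Mader~\cite{Mader}]
Every undirected graph of average degree at least $2^t$ has a $K_t$ minor, that is, $t$ disjoint connected vertex sets, every two of which are joined by an edge.
\end{theorem}

\subsection{The double cover}
The \emph{double cover} $\widetilde G$ of a directed graph $G$ has two vertices $v^0,v^1$ for each $v\in V(G)$, called the \emph{lifts} of $v$. It has edges $(u^0,v^1)$ and $(u^1,v^0)$ for each edge $(u,v)$ of $G$. Forgetting superscripts \emph{projects} walks of $\widetilde G$ to walks of $G$. A walk from one lift of a vertex to the other projects to an odd closed walk, and every odd closed walk contains an odd cycle.

\begin{proposition}[Folklore]\label{prop:cover}
Let $H$ be strongly connected. If $H$ has an odd cycle, then $\widetilde H$ is strongly connected. Otherwise the underlying undirected graph of $H$ is bipartite.
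\end{proposition}
\begin{proof}
An odd cycle gives walks of both parities from any vertex to any vertex, which proves the first statement. If there is no odd cycle, fix a vertex $x$. All walks from $x$ to a given vertex $v$ have the same parity, since one walk from $v$ to $x$ completes each of them to an even closed walk. Colour $v$ by this parity.
\end{proof}

A set $S\subseteq V(G)$ is \emph{parity-linked} if for all disjoint $A,B\subseteq S$ with $\abs{A}=\abs{B}$,
\begin{enumerate}[(a)]
\item $G$ has a linkage from $A$ to $B$, and
\item for every choice of one lift of each vertex of $A\cup B$, the graph $\widetilde G$ has a linkage from the chosen lifts of $A$ to the chosen lifts of $B$.
\end{enumerate}

\section{Well-linked sets and half-integral brambles}\label{sec:bramble}

In this section we prove Lemma~\ref{lem:bramble}. We first find a square array of closed walks whose diagonals are half-integral packings.

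\begin{lemma}\label{lem:array}
For every positive integer $n$ there is an integer $s$ with the following property. If $S$ is a well-linked set of size $s$, then there are vertices $a_1,\dots,a_n,b_1,\dots,b_n\in S$ and strongly connected subgraphs $C_{x,y}$, for $x,y\in[n]$, such that
\begin{itemize}
\item $C_{x,y}$ contains $a_x$ and $b_y$, and
\item for each integer $j$, the family $(C_{x,y}:y-x=j)$ is a half-integral packing.
\end{itemize}
\end{lemma}
\begin{proof}
Let $p=2n$ and order $S$ linearly. For each ordered pair of disjoint subsets of $S$ of equal size, fix a linkage from the first to the second. In this proof we consider only these linkages and their subsets. Call such a linkage \emph{increasing} or \emph{decreasing} if the map from the first vertices of its paths to their last vertices is increasing or decreasing, respectively.

Give each $2p$-subset $Y$ of $S$ a colour $(\sigma,\sigma')$ as follows. Let $\sigma=1$ if there is an increasing linkage from the lower half of $Y$ to its upper half. Otherwise let $\sigma=-1$ if there is a decreasing one, and $\sigma=0$ if there is neither. Define $\sigma'$ in the same way from the upper half to the lower half. By Ramsey's theorem, if $s$ is large enough, then there is $U\subseteq S$ of size $2p^2$ whose $2p$-subsets all have the same colour $(\sigma,\sigma')$. By the Erd\H{o}s-Szekeres theorem, the fixed linkage from the lower half of $U$ to its upper half contains $p$ paths that form an increasing or a decreasing linkage. Hence $\sigma\ne0$, and likewise $\sigma'\ne0$.

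Note that $\abs{U}\ge 6n$. Let $a_1<\dots<a_{2n}$ be the first $2n$ elements of $U$. Let $b_{1-n},\dots,b_{3n}$ be the next $4n$ elements, in increasing order if $\sigma=1$ and in decreasing order if $\sigma=-1$. Fix $j$ with $\abs{j}<n$. The colour of the set $\{a_x,b_{x+j}:x\in[2n]\}$ provides
\begin{itemize}
\item a linkage $\cL$ that joins $a_x$ to $b_{x+j}$ for all $x\in[2n]$, and
\item a linkage $\cM$ that joins $b_{x+j}$ to $a_x$ for all $x\in[2n]$, or to $a_{2n+1-x}$ for all $x\in[2n]$.
\end{itemize}
Following paths of $\cL$ and $\cM$ alternately, we partition the paths into closed walks. These form a half-integral packing, as a vertex lies on at most one path of each linkage. Let $W_x$ be the closed walk that uses the path of $\cL$ starting at $a_x$. The only other path of $\cL$ it can use starts at $a_{2n+1-x}$, so $W_1,\dots,W_n$ are different members of the packing. Put $C_{x,x+j}=W_x$ whenever $x,x+j\in[n]$.
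\end{proof}

If the subgraphs $C_{x,y}$ intersect often, we obtain a bramble from a clique minor. If they intersect rarely, we obtain one by a random choice.

\begin{proof}[Proof of Lemma~\ref{lem:bramble}]
Let $d=2^t$ and $n=5d^3t^4$, and apply Lemma~\ref{lem:array}. Let $\Gamma$ be the undirected graph on $[n]^2$ in which two distinct pairs are adjacent if their subgraphs share a vertex. Call $I\subseteq[n]^2$ \emph{light} if $(C_{x,y}:(x,y)\in I)$ is a half-integral packing.

Suppose that $\Gamma[I]$ has a $K_t$ minor for some light set $I$. For each of the $t$ connected sets of the minor, take the union of the corresponding subgraphs. These unions form the required bramble. So by Mader's theorem we may assume that every nonempty light set $I$ spans fewer than $d\abs{I}/2$ edges of $\Gamma$.

Subsets of light sets are light, so every light set can be greedily partitioned into at most $d$ independent sets. The $2n-1$ diagonals are light. Hence $[n]^2$ can be partitioned into at most $2dn$ independent sets, each of size at most $n$. The union of two independent sets is light, so any two of these parts span at most $dn$ edges. It follows that
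\[\abs{E(\Gamma)}\le\binom{2dn}{2}dn\le 2d^3n^3.\]
Therefore, if $(x,y)$ and $(x',y')$ are chosen independently and uniformly from $[n]^2$, then
\begin{equation}\label{eq:rare}
\Pr\bigl[C_{x,y}\text{ meets }C_{x',y'}\bigr]\le\frac{n^2+4d^3n^3}{n^4}\le\frac{5d^3}{n}=\frac1{t^4}.
\end{equation}

Choose $x_i$ for each $i\in[t]$, and $y_{ij}=y_{ji}$ for each $2$-subset $\{i,j\}$ of $[t]$, independently and uniformly from $[n]$. For $i\neq j$ put $D_{ij}=C_{x_i,y_{ij}}$. If $i'\ne i$ and $\{i',j'\}\ne\{i,j\}$, then \eqref{eq:rare} applies to $D_{ij}$ and $D_{i'j'}$. There are fewer than $t^4$ such pairs, so we can fix a choice for which all of them are disjoint.

Let $B_i=\bigcup_{j\ne i}D_{ij}$. Every subgraph in this union contains $a_{x_i}$, so $B_i$ is strongly connected and meets $S$. Both $B_i$ and $B_j$ contain $b_{y_{ij}}$. Finally, by our choice, a vertex of $D_{ij}$ lies in no member other than $B_i$ and $B_j$. Thus $(B_i:i\in[t])$ is a half-integral bramble rooted in $S$.
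\end{proof}

\section{Odd cycles from a half-integral bramble}\label{sec:odd}

We now prove Lemma~\ref{lem:odd}. Half of the members will help to build paths that change parity, and the other half will close these paths into odd cycles.

\begin{proof}[Proof of Lemma~\ref{lem:odd}]
Let $G$ be the directed graph and $S$ the parity-linked set, and put $r=3k$.

We first make the bramble bipartite. Take a maximal collection of triples of members, with no member used twice, such that the union of each triple contains an odd cycle. If there are at least $k$ triples, their odd cycles form the required packing. Otherwise we can choose $12k=4r$ members $B_1,\dots,B_{4r}$ outside the triples. By maximality and Proposition~\ref{prop:cover}, the union of any three of them is connected and bipartite. So a fixed proper $2$-colouring of $B_1$ extends uniquely to each $B_1\cup B_i$. Any two of these extensions agree, since both are restrictions of the extension to some $B_1\cup B_i\cup B_j$. We obtain a proper colouring $c$ of $H=B_1\cup\dots\cup B_{4r}$ with colours $0$ and $1$.

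For $v\in V(H)$ write $v^+=v^{c(v)}$ and $v^-=v^{1-c(v)}$. Each edge $(u,v)$ of $H$ gives the edges $(u^+,v^+)$ and $(u^-,v^-)$ of $\widetilde G$. So $\widetilde G$ contains a copy $B_i^+$ of $B_i$ on the vertices $v^+$, and a copy $B_i^-$ on the vertices $v^-$.

A \emph{system} consists of disjoint paths $Z_1,\dots,Z_r$ in $\widetilde G$ and $2r$ distinct indices $\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r$ in $[4r]$ such that each $Z_h$ starts in $B^+_{\alpha_h}$ and ends in $B^-_{\beta_h}$. A system exists. Indeed, each member meets $S$ and each vertex is in at most two members, so we can greedily pick $2r$ members with distinct representatives in $S$. Apply property~(b) to the lifts $v^+$ of $r$ of the representatives and the lifts $v^-$ of the other $r$.

Choose a system whose paths have minimum total length. Call the members $B_{\alpha_h}$ and $B_{\beta_h}$ \emph{used}, and the other $2r$ members \emph{free}. Put
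\[D_h=B^+_{\alpha_h}\cup Z_h\cup B^-_{\beta_h}\qquad\text{and}\qquad D=D_1\cup\dots\cup D_r.\]

\begin{claim}\label{claim:load}
For every $v\in V(G)$, the number of lifts of $v$ in $D$ plus the number of free members containing $v$ is at most $2$.
\end{claim}
\begin{pfofclaim}
As $v$ has only two lifts, we may assume that $v$ lies in a free member $B_i$. If $v^+$ were an internal vertex of some $Z_h$, we could start $Z_h$ at $v^+$ and replace $\alpha_h$ by $i$. If $v^-$ were one, we could end $Z_h$ at $v^-$ and replace $\beta_h$ by $i$. Either change would shorten the system. Hence every lift of $v$ in $D$ lies in some $B^+_{\alpha_h}$ or $B^-_{\beta_h}$. Each used member contributes just one of its two copies to this list. So the number of lifts of $v$ in $D$ is at most the number of used members containing $v$. The claim follows because the bramble is half-integral.
\end{pfofclaim}

List the free members as $F_1,\dots,F_r,F'_1,\dots,F'_r$, and choose $x_h\in V(F_h\cap B_{\alpha_h})$ and $y_h\in V(F'_h\cap B_{\beta_h})$. These $2r$ vertices are distinct by half-integrality. Each $D_h$ contains a path from $x_h^+$ to $y_h^-$. A vertex of $\widetilde G$ lies in at most three of the graphs $D_h$, since it is on at most one path $Z_h$ and its projection is in at most two members. So fewer than $k$ vertices cannot meet all of these $3k$ paths. By Menger's theorem, $D$ contains $k$ disjoint paths from $\{x_1^+,\dots,x_r^+\}$ to $\{y_1^-,\dots,y_r^-\}$.

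Let $Q$ be one of them, say from $x_i^+$ to $y_j^-$. Since $F_i\cup F'_j$ is strongly connected, we can continue $Q$ from $y_j^-$ to $x_i^-$ inside $F_i^-\cup (F'_j)^-$. The resulting walk joins the two lifts of $x_i$. Hence the union of $F_i$, $F'_j$, and the projection of $Q$ contains an odd cycle. Different paths $Q$ use different vertices of $D$ and different free members. By Claim~\ref{claim:load}, the $k$ odd cycles obtained in this way form a half-integral packing.
\end{proof}

\section{A half-integral Erd\H{o}s-P\'osa theorem for odd cycles}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $f(1)=0$ and $f(k)=2f(k-1)+s(15k)$ for $k\ge2$. We use induction on $k$. For $k=1$, either there is an odd cycle or the empty set is a hitting set.

Let $k\ge2$. We maintain a hitting set $T$, starting with $T=V(G)$, and we stop if $\abs{T}\le f(k)$. While $\abs{T}>f(k)$, choose any $S\subseteq T$ of size $s(15k)$. If $S$ is parity-linked, then Lemmas~\ref{lem:bramble} and~\ref{lem:odd} give a half-integral packing of $k$ odd cycles. So suppose that (a) or (b) fails for some $A,B\subseteq S$.

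Call a strong component \emph{odd} if it contains an odd cycle. We claim that there is $X\subseteq V(G)$ with $\abs{X}<\abs{A}$ such that no odd strong component of $G-X$ meets both $A$ and $B$. If (a) fails, take the separator given by Menger's theorem. If (b) fails, take the separator in $\widetilde G$ and let $X$ be its projection. For an odd strong component $K$ of $G-X$, the graph $\widetilde K$ avoids this separator and is strongly connected by Proposition~\ref{prop:cover}. So $K$ cannot meet both $A$ and $B$, as claimed.

\smallskip
\emph{Case 1: $G-X$ has at most one odd strong component.} Then one of $A$ and $B$, say $A$, misses every odd cycle of $G-X$. Thus $(T\setminus A)\cup X$ is a hitting set smaller than $T$. We replace $T$ by it and repeat.

\smallskip
\emph{Case 2: $G-X$ has at least two odd strong components.} Let $G_1$ be one of them and let $G_2=G-X-V(G_1)$. Both graphs contain an odd cycle, and every odd cycle of $G-X$ lies in one of them. Apply the induction hypothesis to each. If one of them yields a half-integral packing of $k-1$ odd cycles, add an odd cycle from the other. Otherwise their two hitting sets, together with $X$, form a hitting set of $G$ of size at most $2f(k-1)+s(15k)=f(k)$.

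\smallskip
Case 1 occurs at most $\abs{V(G)}$ times, so we reach one of the two outcomes.

\medskip
(\textbf{Algorithmic part}.) Below, ``bounded'' means bounded by a function of $k$. Let $m=\abs{V(G)}$. Strong components, odd cycles, and applications of Menger's theorem with boundedly many paths take time $\mathcal{O}_k(m^2)$, by graph search and augmenting paths in $G$ or $\widetilde G$. Testing whether $S$ is parity-linked, and finding $X$ if it is not, needs boundedly many of these computations.

In Section~\ref{sec:bramble} we first fix boundedly many linkages. Every later choice there (the set $U$, the clique minor, and the numbers $x_i$ and $y_{ij}$) has a bounded number of possibilities, and we try them all. In Section~\ref{sec:odd}, minimality is used only to exclude the two shortening steps in Claim~\ref{claim:load}. So we start with any system and shorten it until neither step applies, which takes at most $2m$ steps.

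Thus the procedure takes time $\mathcal{O}_k(m^3)$, apart from at most two recursive calls with parameter $k-1$. By induction, the total time is $g(k)m^3$ for some function $g$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Because of Ramsey's theorem in Lemma~\ref{lem:array}, our bound on $f$ is not elementary. The directed grid theorem now has an elementary bound~\cite{HKMM}, and a polynomial bound has been announced~\cite{CILNS}, so walls can be expected to give a smaller function at the cost of a much longer proof.

Outside Lemma~\ref{lem:bramble}, our argument needs to lose only a linear factor. Let $s=s(15k)$, suppose that $G$ has no half-integral packing of $k$ odd cycles, and let $\nu\geq 1$ be the maximum number of disjoint odd cycles in $G$. Then $G$ has a hitting set of size at most $(2\nu-1)s$. To see this, run the procedure of Section~\ref{sec:main} while $\abs{T}>s$, and in Case~2 use induction on the number of vertices, noting that $\nu(G_1)+\nu(G_2)\le\nu$. Hence one may take $f(k)=2k\cdot s(15k)$. A polynomial bound in Lemma~\ref{lem:bramble} would therefore give the polynomial $f$ asked for in~\cite{KKKX}. The main theorem of~\cite{CLNS} has a polynomial bound, but its statement does not root the bramble in a prescribed set, and we have not checked whether its proof does.

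Lemma~\ref{lem:bramble} does not involve parity. Claim~\ref{claim:load}, on the other hand, relies on each vertex having only two lifts. This suggests the following variant of a question in~\cite{KKKX}.

\begin{question}
Let $q\ge3$. Does the analogue of Theorem~\ref{thm:main} hold for directed cycles whose length is not divisible by $q$?
\end{question}

\end{document}
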